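\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{On the maximal singular fibres of elliptic Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest singular fibres that a complex elliptic Calabi--Yau threefold can have in codimension one. They have types $I_{144}$ and $I_{84}^*$. Up to birational equivalence, the threefolds attaining either type form one explicit family. The largest split multiplicative fibre has type $I_{64}$.
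\end{abstract}

\section{Introduction}

Over the general point of a curve in its base, an elliptic threefold has one of the fibres in Kodaira's list. This list contains two infinite series, $I_n$ and $I_n^*$, and in both of them $n$ is the order of the pole of the $j$-invariant. For a given class of fibrations one would like to know how large $n$ can be.

For elliptic K3 surfaces in characteristic zero, the maximal types are $I_{19}$ and $I_{14}^*$. Each is attained by a unique surface; see Shioda \cite{Sh}, and Sch\"utt and Schweizer \cite{SS} for arbitrary characteristic. For Calabi--Yau threefolds, the finiteness theorem of Gross \cite{G} implies that maximal types exist, but it does not identify them.

The problem has mostly been studied in F-theory, where it asks for the largest simple factors of the gauge algebra in six dimensions. Over a fixed base, the class of the discriminant gives a bound \cite{KMT}. Over $\PP^2$, Morrison and Taylor \cite{MT} reach type $I_{24}$. Much larger fibres occur over blown-up bases. Aspinwall and Morrison \cite{AM} found a threefold with fibres $I_{144}$ and $I_{84}^*$, and another with a split fibre $I_{64}$. In the other direction, Kim, Vafa and Xu \cite{KVX} argued on physical grounds that the total rank of the gauge algebra is at most $480$. Birkar and Lee \cite{BL} gave explicit bounds for the Picard number of the base. To our knowledge, no sharp bound for a single fibre was known.

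We prove that the examples of Aspinwall and Morrison cannot be exceeded over any base.

\begin{Theorem}\label{thm}
Let $X$ be an elliptic Calabi--Yau threefold.
\begin{enumerate}
\item[(a)] If $X$ has a fibre of type $I_n$, then $n\le144$.
\item[(b)] If $X$ has a fibre of type $I_n^*$, then $n\le84$.
\item[(c)] If $X$ has a split fibre of type $I_n$, then $n\le64$.
\end{enumerate}
All three bounds are attained.
\end{Theorem}

In the first two cases we also find all threefolds for which equality holds.

\begin{Theorem}\label{thm:unique}
If $X$ has a fibre of type $I_{144}$ or $I_{84}^*$, then the function field of the base can be written as $\C(t,z)$ in such a way that the generic fibre is
\begin{equation}\label{eq:family}
y^2=x^3+\bigl(z^3+P(t)z+Q(t)\bigr)x^2+x,
\end{equation}
where $P,Q\in\C[t]$, $\deg P\le4$ and $\deg Q=7$. Conversely, each such curve is the generic fibre of an elliptic Calabi--Yau threefold with fibres of both types.
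\end{Theorem}

The gauge algebra attached to a fibre $I_n$ is $\mathfrak{su}(n)$ if the fibre is split, and $\mathfrak{sp}(\lfloor n/2\rfloor)$ otherwise. For $I_n^*$ with $n>0$ it is $\mathfrak{so}(2n+8)$ or $\mathfrak{so}(2n+7)$. Thus Theorem~\ref{thm} has the following consequence.

\begin{Corollary}
A simple factor $\mathfrak{su}(N)$, $\mathfrak{sp}(N)$ or $\mathfrak{so}(N)$ of the gauge algebra of an elliptic Calabi--Yau threefold has $N\le64$, $N\le72$ or $N\le176$, respectively.
\end{Corollary}

In Section~\ref{s:W} we choose a ruling of the base. This turns $X$ into a pencil of elliptic K3 surfaces, and a curve carrying a large fibre lies in a fibre of the ruling, with some multiplicity $\mu$. Section~\ref{s:ineq} bounds $n$ in terms of $\mu$ and the largest fibre of the generic K3 surface. In Section~\ref{s:quartic} we bound $\mu$ by means of a binary quartic. We also show that a large $\mu$ rules out the types $I_{13}^*$ and $I_{14}^*$ on the K3 surface, which makes the estimate sharp. The theorems are proved in Sections~\ref{s:max} and~\ref{s:split}.

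\textbf{Conventions:}
An elliptic Calabi--Yau threefold is a normal complex projective threefold $X$ with canonical singularities, $\omega_X\cong\OO_X$ and $h^1(\OO_X)=0$, together with a morphism onto a normal projective surface $Z$ whose generic fibre is an elliptic curve. In particular there is a rational section (but see Remark~\ref{rem:section}). We do not assume that the morphism is flat.

By a fibre of $X$ we mean the reduction type of the generic fibre along an irreducible curve $E\subset Z$. A multiplicative fibre is split if the two branches at the node of the Weierstrass model are defined over $\C(E)$.

\section{The Weierstrass equation}\label{s:W}

Let $K=\C(Z)$, and let $\Omega$ generate $\omega_X$. Given a non-zero rational $2$-form $\eta$ on $Z$, we write the generic fibre as
\[
y^2=x^3+fx+g,\qquad \Delta=4f^3+27g^2,
\]
scaled so that $\Omega=\eta\wedge dx/y$. Then $f\eta^{-4}$, $g\eta^{-6}$ and $\Delta\eta^{-12}$ do not depend on $\eta$. We assume that $j$ is non-constant, since otherwise there is nothing to prove. In particular $fg\ne0$.

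For a divisorial valuation $v$ of $K$ with value group $\Z$, put
\[
\lambda(v)=\min\Bigl(\frac{v(f)}4,\frac{v(g)}6\Bigr),\qquad
A(v)=1+v(\eta)-\lambda(v),\qquad
n(v)=v(\Delta)-12\lambda(v).
\]
Here $n(v)$ is the pole order of $j$, and $A(v)$ is the log discrepancy in the canonical bundle formula.

Consider the minimal regular model of the elliptic curve over the valuation ring of $v$. Its relative dualising sheaf is generated by the differential of a minimal Weierstrass equation. Hence the divisor of $\Omega$ on this model is the special fibre multiplied by
\begin{equation}\label{eq:order}
v(\eta)-\lfloor\lambda(v)\rfloor=\lceil A(v)\rceil-1.
\end{equation}
If $0<A(v)\le1$ and $n=n(v)>0$, then either $A(v)=1$ and the type is $I_n$, or $A(v)=\frac12$ and the type is $I_n^*$. A fibre $I_n$ is split if and only if $g/f$ is a square in the completion of $K$ at $v$.

The next lemma is standard (cf.~\cite{Gr}, \cite{G}). We give the proof in the form that we need.

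\begin{Lemma}\label{Lem:base}
We have $A(v)>0$ for every divisorial valuation $v$ of $K$. On the minimal resolution $B$ of $Z$, every curve has $A\le1$. Thus $f\eta^{-4}$ and $g\eta^{-6}$ are regular sections of $-4K_B$ and $-6K_B$. The surface $B$ is rational.
\end{Lemma}

\emph{Proof:}
Since $X$ has canonical singularities, $\Omega$ has no pole on any birational model. So $A(v)>0$ by (\ref{eq:order}). A curve in $Z$ is dominated by a prime divisor of $X$, along which $\Omega$ does not vanish. For such a curve, (\ref{eq:order}) gives $A\le1$.

Let $\Theta=\sum(1-A(C))C$, where $C$ runs over the curves in $B$. The divisors
\[
3\dv(f\eta^{-4})-12\Theta\quad\text{and}\quad 2\dv(g\eta^{-6})-12\Theta
\]
are effective and have no common component. Hence $-(K_B+\Theta)$ is nef. Every curve $C$ contracted by $B\to Z$ has $K_B\cdot C\ge0$, and therefore $\Theta\cdot C\le0$. The negativity lemma now gives $\Theta\ge0$.

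The section $\Delta\eta^{-12}$ of $-12K_B$ vanishes at the poles of $j$, so all plurigenera of $B$ are zero. Holomorphic $1$-forms on $B$ pull back to a resolution of $X$, so $q(B)=0$. Hence $B$ is rational.
\qed

\begin{Remark}\label{rem:section}
\rm The bounds of Theorem~\ref{thm} also hold for the Jacobian of a genus one fibration without section. By Kodaira's canonical bundle formula, a fibre of multiplicity $m$ adds $1-\frac1m$ to (\ref{eq:order}). So Lemma~\ref{Lem:base} remains valid for the Jacobian, and we use nothing else about $X$.
\end{Remark}

We next verify the examples. They are those of \cite{AM}.

\begin{Proposition}\label{Prop:ex}
Each curve (\ref{eq:family}) is the generic fibre of an elliptic Calabi--Yau threefold with fibres $I_{144}$ and $I_{84}^*$. The curve $y^2=x^3+(z^3+t^8)x^2+x$ is the generic fibre of one with a split fibre $I_{64}$.
\end{Proposition}

\emph{Proof:}
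After replacing $(t,z)$ by $(1/t,z/t^4)$ and rescaling, we have
\[
y^2=x^3+a_2x^2+t^{24}x,\qquad a_2=z^3+p(t)z+q(t),\qquad \deg p\le8,\quad\deg q\le12.
\]
In the first case $\ord_0p\ge4$ and $\ord_0q=5$. In the second case $a_2=z^3+t^4$. For any equation $y^2=x^3+a_2x^2+bx$ we have
\begin{equation}\label{eq:lambda}
\lambda(v)=\min\bigl(v(a_2)/2,\ v(b)/4\bigr),
\end{equation}
because $f=b-\frac13a_2^2$ and $g=\frac2{27}a_2^3-\frac13a_2b$ vanish together only for $a_2=b=0$.

Take $\eta=dt\wedge dz$ on the Hirzebruch surface $\mathbb F_4$ with negative section $z=\infty$. Then $a_2$ and $t^{24}$ define sections of $-2K$ and $-4K$. The latter vanishes only on $z=\infty$ and $t=0$, so $A(v)>0$ if the centre of $v$ is not contained in these curves. Along them, the divisor of $a_2$ is smooth except for a simple singularity of type $E_8$ or $E_6$ at $t=z=0$. Thus one half of this divisor is klt there, and (\ref{eq:lambda}) gives $A(v)>0$ again.

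Successive blow-ups above $t=z=0$ extract the following monomial valuations.
\[
\begin{array}{|c||c|c|c|c|c|}
\hline
(v(t),v(z))&(1,1)&(1,2)&(2,3)&(3,5)&(5,8)\\
\hline\hline
(A,n),\text{ first case}&(\frac12,36)&(\frac12,28)&(\frac12,60)&(\frac12,84)&(1,144)\\
\hline
(A,n),\text{ second case}&(\frac12,36)&(1,32)&(1,64)&&\\
\hline
\end{array}
\]
The entries are $A=v(t)+v(z)-\frac12v(a_2)$ and $n=48v(t)-4v(a_2)$. The fibre $I_{64}$ is split, since the leading term $t^4$ of $a_2$ is a square.

Every curve on the blown-up surface has $0<A\le1$. So the Weierstrass model over it is normal, its dualising sheaf is generated by $\Omega$, and it has $h^1(\OO)=0$. A divisorial valuation of its function field restricts on $K$ to the trivial valuation or to a multiple of a divisorial one. In both cases $\Omega$ has no pole along it, in the second by (\ref{eq:order}). Hence the singularities are canonical.
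\qed

For the rest of the paper we fix a curve $E\subset B$ with $n=n(E)>36$, and we write $A=A(E)\in\{1,\frac12\}$. Since $-12K_B-nE$ is effective, $B$ is not $\PP^2$. So there is a ruling $t\colon B\to\PP^1$. The class $-12K_B$ has degree $24$ on its fibres, so $E$ lies in a fibre, say $t=0$. Let $\mu$ be the multiplicity of $E$ in that fibre.

Write $K=\C(t,z)$ and take $\eta=dt\wedge dz$. By Lemma~\ref{Lem:base}, the functions $f$, $g$, $\Delta$ are polynomials in $z$ over $\C(t)$ of degree at most $8$, $12$, $24$, and they define an elliptic K3 surface over $\overline{\C(t)}$. We regard them as binary forms of these degrees, so $\infty$ may be a root.

The form $\Delta$ has at most one root of multiplicity greater than $12$. If there is one, it is rational over $\C(t)$, and we choose $z$ so that it lies at $\infty$. We put
\[
\kappa=\begin{cases}
\max(12,k)&\text{if the fibre at $z=\infty$ has type $I_k$,}\\
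\max(12,2k)&\text{if it has type $I_k^*$,}\\
12&\text{otherwise.}
\end{cases}
\]
A K3 surface in characteristic zero has Picard number at most $20$. This gives $k\le19$ for type $I_k$ and $k\le14$ for type $I_k^*$ (cf.~\cite{Sh}). Hence
\begin{equation}\label{eq:28}
\kappa\le28.
\end{equation}

\section{An inequality for vertical curves}\label{s:ineq}

Let $\val$ be the valuation of the field of Puiseux series in $t$ with $\val(t)=1$. For a Puiseux series $c$ and $r\in\Q$, we denote by $D=(c,r)$ the disc $\val(z-c)\ge r$. It defines a valuation $w_D$. For a polynomial $H$ in $z$, this valuation and the leading form $\bar H\in\C[u]\setminus\{0\}$ are given by
\[
H(c+t^ru)=t^{w_D(H)}\bigl(\bar H(u)+\text{terms of positive valuation}\bigr).
\]
We may always take $c$ to be a finite sum of terms with exponents less than $r$.

The restrictions of the $w_D$ to $K$ are exactly the valuations $v/v(t)$, where $v$ is divisorial and $v(t)>0$. This is the description of valuations by Puiseux series (cf.~\cite[Chapter 4]{FJ}). If $v$ corresponds to $D$, then
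\begin{equation}\label{eq:eta}
1+v(\eta)=v(t)(1+r).
\end{equation}
Indeed, for $t=s^e$ with $e$ sufficiently divisible we have $\eta=e\,s^{e(1+r)-1}ds\wedge du$, and in a finite extension of $K$ the number $1+v(\eta)$ is multiplied by the ramification index.

For $H=f,g,\Delta$, of weight $k=4,6,12$ respectively, we put
\[
\varphi_H(D)=1+r-\frac{w_D(H)}k,\qquad
\alpha=\max(\varphi_f,\varphi_g),\qquad
\delta=12(\alpha-\varphi_\Delta).
\]
Then $A(v)=v(t)\alpha(D)$ and $n(v)=v(t)\delta(D)$. So Lemma~\ref{Lem:base} shows that
\begin{equation}\label{eq:pos}
\alpha(D)>0\quad\text{for every disc $D$.}
\end{equation}
We fix a disc $D_E$ corresponding to $E$. It has $\alpha(D_E)=A/\mu$ and $\delta(D_E)=n/\mu$.

\begin{Proposition}\label{Prop:ineq}
Every disc $D$ satisfies $\delta(D)\le\kappa\,(1+\alpha(D))$. In particular,
\begin{equation}\label{eq:main}
n\le\kappa\,(\mu+A).
\end{equation}
\end{Proposition}

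\emph{Proof:}
Contract $B$ to a $\PP^1$-bundle over the $t$-line. Pull this bundle back by $t=s^e$, where $e$ is chosen so that $c$ and $t^r$ lie in $\C(s)$. Then perform elementary transformations over $s=0$ until $u=(z-c)/t^r$ is a coordinate on that fibre. We obtain a Hirzebruch surface $Y$ over the $s$-line. Let $F$ be the class of a fibre, and let $F_0$, $F_\infty$ be the fibres over $s=0,\infty$.

Let $H$ be one of $f,g,\Delta$, of weight $k$. Then $H\,dz^{-k}$ is a rational section of $-kK_{Y/\PP^1}$. Its order along $F_0$ is $e(w_D(H)-kr)=ke(1-\varphi_H(D))$. Since $H\eta^{-k}$ is regular on $B$, its only other possible pole is $F_\infty$, of order at most $2ke$. So the $\Q$-divisor
\[
R_H=\tfrac1k\dv(H\,dz^{-k})-e(1-\varphi_H(D))F_0+2eF_\infty
\ \equiv\ -K_{Y/\PP^1}+e(1+\varphi_H(D))F
\]
is effective.

Choose a section $\sigma$ of $Y$ with $\sigma^2=-em\le0$. Then $-K_{Y/\PP^1}\cdot\sigma=-em$. If we remove the component $\sigma$ from $R_H$ and intersect the rest with $\sigma$, we find
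\begin{equation}\label{eq:sigma}
1+\varphi_H(D)\ \ge\ m\Bigl(1-\frac{\ord_\sigma H}{k}\Bigr).
\end{equation}
The section $\sigma$ corresponds to a fibre of the K3 surface. Let $n_\sigma$ be the pole order of $j$ there, and put $A_\sigma=1-\min(\frac14\ord_\sigma f,\frac16\ord_\sigma g)>0$. Applied to $f$ and $g$, and then to $\Delta$, inequality (\ref{eq:sigma}) gives
\[
mA_\sigma\le1+\alpha(D),\qquad
\delta(D)\le12(1+\alpha(D))+m\,(n_\sigma-12A_\sigma).
\]
If $n_\sigma\le12A_\sigma$, we are done. Otherwise the fibre at $\sigma$ has type $I_k$ with $k>12$ or $I_k^*$ with $k>6$. It is then the fibre at $z=\infty$, so $n_\sigma/A_\sigma=\kappa$, and the two inequalities combine to give the claim.
\qed

\section{The quartic at a minimum}\label{s:quartic}

To bound $\mu=A/\alpha(D_E)$, we follow the function $\alpha$ down to its minimum. This is the familiar way of reducing forms over a valuation ring to semistable ones (cf.~\cite{Ko}).

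Choose $e$ such that, with $s^e=t$, the field $\C((s))$ contains the finite roots of $f,g,\Delta$, as well as $c$ and $t^r$ for $D_E=(c,r)$. The discs with centre in $\C((s))$ and $r\in\frac1e\Z$ are the vertices of a tree, whose edges we give length $1/e$. The edges at $(c,r)$ correspond to directions $u_0\in\PP^1(\C)$. A finite direction leads to $(c+u_0t^r,r+\frac1e)$, and the direction $\infty$ leads to $(c,r-\frac1e)$. The Galois group of $\C((s))/\C((t))$ acts on the tree and preserves each $\varphi_H$.

We regard $\bar H$ as a binary form of degree $2k$. Its multiplicity at $u_0$ is the number of roots of $H$ in the direction $u_0$. By factoring $H$, one sees that the slope of $\varphi_H$ in this direction is
\begin{equation}\label{eq:slope}
1-\tfrac1k\ord_{u_0}\bar H.
\end{equation}
The slopes in two different directions have a non-negative sum. So each $\varphi_H$, and with them $\alpha$, is convex along every path in the tree.

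We call a vertex $D$ \emph{polar} if $\delta(D)>0$. In this case $\varphi_f(D)=\varphi_g(D)$ and $4\bar f^3+27\bar g^2=0$. Hence
\[
\bar f=-3h^2,\qquad\bar g=2h^3
\]
for a non-zero binary quartic $h=h_D$. By (\ref{eq:slope}), the slope of $\alpha$ in the direction $u_0$ is $1-\frac12\ord_{u_0}h$. We also have
\begin{equation}\label{eq:alpha}
\alpha(D)=1+r-\tfrac12w_D(g/f).
\end{equation}

\begin{Lemma}\label{Lem:descent}
There is a path of polar vertices from $D_E$ to a vertex $D_0$ whose quartic has no root of multiplicity greater than $2$. Along each edge of this path, $\alpha$ has slope $-\frac12$ or $-1$. In particular $\alpha(D_0)\le A/\mu$, with equality only if $D_0=D_E$.
\end{Lemma}

\emph{Proof:}
At $D_E$ we have $\delta\ge36\alpha$. By (\ref{eq:pos}), any vertex with this property is polar. If its quartic has a root of multiplicity $3$ or $4$, we move one step in that direction. There $\alpha$ has slope $-\frac12$ or $-1$, while $\varphi_\Delta$ has slope at most $1$. So $\delta-36\alpha=-24\alpha-12\varphi_\Delta$ does not decrease, and we can repeat. Each step lowers $\alpha$ by at least $1/(2e)$, so the process stops by (\ref{eq:pos}).
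\qed

\begin{Lemma}\label{Lem:axis}
Let $D=(0,r)$ be polar, and let $\nu$ be the denominator of $r$. Then $w_D(K^*)=\frac1\nu\Z$ and $\alpha(D)\in\frac1{2\nu}\Z$. The divisor of $h_D$ is invariant under $u\mapsto\zeta u$ for $\zeta^\nu=1$.
\end{Lemma}

\emph{Proof:}
The value group is $\Z+r\Z$, and the second claim follows from (\ref{eq:alpha}). The coefficients of $f$ have integral valuations, so the exponents occurring in $\bar f$ are congruent modulo $\nu$.
\qed

\begin{Lemma}\label{Lem:values}
Let $h$ be the quartic at $D_0$.
\begin{enumerate}
\item[(i)] If $h$ has a double root, then $\alpha(D_0)\in\frac12\Z$.
\item[(ii)] If $h$ has distinct roots, then $D_0=(0,r_0)$ after a translation of $z$ by an element of $\C(t)$. The denominator $\nu$ of $r_0$ is at most $4$. We have $\alpha(D_0)\in\frac16\Z$ if $\nu=3$, and $\alpha(D_0)\in\frac14\Z$ otherwise.
\end{enumerate}
\end{Lemma}

\emph{Proof:}
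(i) Let $H$ be $f$ or $g$, of weight $k$. Let $I$ be an invariant of degree $m$ of binary forms of degree $2k$. The substitution $z=c+t^ru$ multiplies $I(H)$ by $t^{kmr}$. So if $I(\bar H)\neq0$, then
\[
mk\,(1-\varphi_H(D_0))=\val I(H)\in\Z.
\]
We apply this to the transvectants $(H,H)_{2k}$ and $((H,H)_k,H)_{2k}$, which have degrees $2$ and $3$. Since $h$ has a root of multiplicity exactly $2$, the closure of the $\mathrm{SL}_2$-orbit of $\bar H$ contains a non-zero multiple of $U^kV^k$. The first invariant is non-zero on this monomial. So is the second, because $(U^kV^k,U^kV^k)_k$ is, up to a non-zero constant, equal to $\sum_i(-1)^i\binom ki^3U^kV^k$, and the sum is $90$ for $k=4$ and $-1680$ for $k=6$. Therefore $k\varphi_H(D_0)\in\Z$. Thus both $4\alpha(D_0)$ and $6\alpha(D_0)$ are integers.

(ii) All slopes of $\alpha$ at $D_0$ are positive. By convexity, $D_0$ is the only vertex at which $\alpha$ is minimal, so it is Galois invariant. The mean of the conjugates of a centre is again a centre, and after truncation it lies in $\C(t)$. We translate it to $0$.

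At least two of the four roots of $h$ differ from $0$ and $\infty$. So Lemma~\ref{Lem:axis} gives $\nu\le4$, and it proves the last claim for $\nu\le3$. If $\nu=4$, the roots form a single orbit, so $h(0)\ne0$. Then $w_{D_0}(f)$ and $w_{D_0}(g)$ are the valuations of the constant terms, which are integers. By (\ref{eq:alpha}), $\alpha(D_0)\in\frac14\Z$.
\qed

In case (ii) we can improve on (\ref{eq:28}). The proof is a step of Tate's algorithm over a unique factorisation domain, as in \cite{KMSS}.

\begin{Lemma}\label{Lem:Tate}
If the quartic $h$ at $D_0$ has distinct roots, then $h^2$ divides the leading form $\bar\Delta$ at $D_0$. Moreover $\kappa\le24$, with equality only if the fibre at $z=\infty$ has type $I_{12}^*$.
\end{Lemma}

\emph{Proof:}
Write $f$ and $g$ in the coordinate $u$ and divide them by $t^{w_{D_0}(f)}$ and $t^{w_{D_0}(g)}$. This multiplies $\Delta$ by a power of $s$. The cubic $x^3+fx+g$ now has coefficients over $\C[[s]]$ and reduces to $(x-h)^2(x+2h)$.

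Let $\rho$ be a binary quartic over $\C[[s]]$ that reduces to $h$. The translation $x\mapsto x+\rho$ turns the cubic into $x^3+a_2x^2+a_4x+a_6$, where $\bar a_2=3h$ and $s$ divides $a_4$ and $a_6$. We have
\begin{equation}\label{eq:disc}
-\Delta=a_2^2(a_4^2-4a_2a_6)+18a_2a_4a_6-4a_4^3-27a_6^2.
\end{equation}
Put $N=\min(2\ord_sa_4,\ord_sa_6)>0$. The last three terms of (\ref{eq:disc}) have order greater than $N$, and $N\le\ord_s\Delta$. So we can choose $\rho$ with $N$ maximal.

Suppose that $a_4^2-4a_2a_6$ has order greater than $N$. Then $2\ord_sa_4=\ord_sa_6=N$ and $\bar a_4^2=4\bar a_2\bar a_6$. Since $\bar a_2$ is squarefree, there is a quartic $\ell$ with $\bar a_4=-2\bar a_2\ell$ and $\bar a_6=\bar a_2\ell^2$. Replacing $\rho$ by $\rho+s^{N/2}\ell$ increases $N$, a contradiction. Hence the first term of (\ref{eq:disc}) has order exactly $N$, and $h^2$ divides $\bar\Delta$.

Any given direction differs from at least three roots of $h$. So every root of $\bar\Delta$, and hence of $\Delta$, has multiplicity at most $24-6=18$. The fibres of the K3 surface thus have $k\le18$ for type $I_k$, and $k\le12$ for type $I_k^*$.
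\qed

\section{Fibre types $I_{144}$ and $I_{84}^*$}\label{s:max}

The following proposition contains parts (a) and (b) of Theorem~\ref{thm}.

\begin{Proposition}\label{Prop:max}
Assume that $A=1$ and $n\ge144$, or that $A=\frac12$ and $n\ge84$. Then $n=144$ and $\mu=5$, or $n=84$ and $\mu=3$, respectively. The fibre at $z=\infty$ has type $I_{12}^*$, and we are in case (ii) of Lemma~\ref{Lem:values} with $\nu=3$ and $\alpha(D_0)=\frac16$.
\end{Proposition}

\emph{Proof:}
By (\ref{eq:28}) and (\ref{eq:main}), we have $\mu\ge5$ if $A=1$, and $\mu\ge3$ if $A=\frac12$. In both cases
\[
0<\alpha(D_0)\le A/\mu\le\tfrac15.
\]
By Lemma~\ref{Lem:values}, the quartic at $D_0$ has distinct roots, $\nu=3$ and $\alpha(D_0)=\frac16$. Hence $\mu\le6A$. If equality holds, then $D_E=D_0$ and so $\mu=\nu=3$. This leaves only $(A,\mu)=(1,5)$ and $(\frac12,3)$.

Lemma~\ref{Lem:Tate} and (\ref{eq:main}) now give $n\le24(\mu+A)$, which is $144$ or $84$. So equality holds and $\kappa=24$.
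\qed

\emph{Proof of Theorem~\ref{thm:unique}:}
The converse is part of Proposition~\ref{Prop:ex}. For the direct statement, we are in the situation of Proposition~\ref{Prop:max}. Since the fibre at $\infty$ has type $I_{12}^*$, the degrees of $f,g,\Delta$ in $z$ are $6,9,6$. In particular $\infty$ is a root of the quartic $h$ at $D_0=(0,r_0)$. By Lemma~\ref{Lem:axis}, $h$ is a multiple of $u^3-\gamma$ with $\gamma\ne0$.

We first show that there is a $2$-torsion section. We use the normal form for K3 surfaces with a large fibre $I_k^*$ from \cite[\S3]{SS}, which is obtained over $\C(t)$ as follows. The leading coefficients of $f$ and $g$ are $-3\rho_3^2$ and $2\rho_3^3$ for some $\rho_3\in\C(t)$. Let $\rho=\rho_3z^3+\dots$ be the polynomial part of $\sqrt{-f/3}$. The translation $x\mapsto x+\rho$ gives
\[
y^2=x^3+a_2x^2+a_4x+a_6,\qquad a_2=3\rho,\quad\deg a_4\le2,\quad\deg a_6\le8.
\]
As $\deg\Delta=6$, equation (\ref{eq:disc}) shows first that $\deg a_6\le1$, and then that
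\begin{equation}\label{eq:const}
a_4^2-4a_2a_6\in\C(t).
\end{equation}
At $D_0$ the leading form $\bar f$ still has degree $6$. So extracting the square root commutes with taking leading forms, and $\bar\rho=h$. The roots of $a_2$ therefore have valuation $r_0\notin\Z$, and $a_2$ is irreducible over $\C(t)$. Let $z_1$ be a root. By (\ref{eq:const}), $a_4(z_1)$ is an element of a cubic extension whose square lies in $\C(t)$. Hence $a_4(z_1)\in\C(t)$. Since $\deg a_4\le2$, it follows that $a_4=b\in\C(t)$. Then (\ref{eq:const}) gives $a_6=0$.

Next we substitute $z\mapsto\beta_1z+\beta_0$ with $\beta_i\in\C(t)$, and rescale $x,y$ to keep $\eta=dt\wedge dz$. This multiplies the leading coefficient of $a_2$ by $\beta_1$. It permutes the discs, and it preserves $\alpha$, $\delta$ and the degrees and multiplicities of the leading forms. So we may assume
\[
y^2=x^3+a_2x^2+bx,\qquad a_2=z^3+pz+q,\qquad p,q,b\in\C(t).
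\]
For any disc $D=(c,r)$ we have $w_D(a_2)\le3r$. By (\ref{eq:lambda}), this gives
\begin{equation}\label{eq:r}
r\ge2-2\alpha(D).
\end{equation}

We claim that $p,q,b$ are polynomials of degree at most $8,12,24$. Let $t_1\in\C$, and form discs with respect to $t-t_1$. A component of the fibre of $B$ over $t_1$ gives a disc $(c,r)$ with $\alpha\le1$. Then $r\ge0$ by (\ref{eq:r}), and (\ref{eq:lambda}) gives $w_D(a_2)\ge2r$ and $\val b\ge4r$. So $b$ and the coefficients of $a_2$ as a polynomial in $z-c$ are integral at $t_1$. One of these coefficients is $3c$, so $p$ and $q$ are integral too. At $t=\infty$ we argue in the same way with the coordinates $(1/t,z/t^4)$. In these, the coefficients are $p/t^8$, $q/t^{12}$ and $b/t^{24}$. This proves the claim.

We return to $t=0$. The discriminant is a constant multiple of $b^2(a_2^2-4b)$, so $w_D(\Delta)\le2\val b+6r$. Together with (\ref{eq:r}), this yields
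\[
\delta(D)=w_D(\Delta)-12(1+r-\alpha(D))\le2\val b-24+24\alpha(D).
\]
At $D_E$ we have $\delta=24(1+\alpha)$. Hence $\val b\ge24$, and $b$ is a constant multiple of $t^{24}$.

At $D_0$, the leading form $\bar f$ has degree $6$, and the coefficient of $z^6$ in $f$ is $-\frac13$. So $w_{D_0}(f)=6r$, and $\alpha(D_0)=\frac16$ gives $r=\frac53$. The term $b$ does not contribute to $\bar f$, so $\bar a_2$ is a multiple of $h$. Thus the three roots of $a_2$ lie in $D_0$, in different directions. Their sum is zero, so $D_0=(0,\frac53)$. It follows that $\val p\ge4$ and $\val q=5$.

In the coordinates $(1/t,z/t^4)$, the coefficient $b$ becomes a constant, and $p$, $q$ become polynomials of degree at most $4$ and exactly $7$. Rescaling $z,x,y$ by constants gives (\ref{eq:family}).
\qed

\begin{Remark}
\rm Up to affine transformations of $t$, the family (\ref{eq:family}) has $11$ parameters. Its general member is birational to the well-known smooth Calabi--Yau threefold with $(h^{1,1},h^{2,1})=(491,11)$; see \cite{AM}, \cite{CPR}.
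\end{Remark}

\section{The split fibre type $I_{64}$}\label{s:split}

It remains to prove Theorem~\ref{thm}(c). Let the fibre along $E$ be split of type $I_n$. Then $\alpha(D_E)=1/\mu$, and $g/f$ is a square in the completion of $K$ along $E$.

\begin{Lemma}\label{Lem:split}
The quartic at $D_E$ is a square. If $D_E=(0,r)$ and the quartic is a multiple of $u^i$, then $\alpha(D_E)\equiv(1-\frac i2)r\pmod\Z$.
\end{Lemma}

\emph{Proof:}
The leading form of $g/f$ is a constant multiple of the quartic, which gives the first claim. In the second situation, $g/f$ has a single leading monomial $t^lz^i$. Choose generators $\pi,\tau$ of the group of monomials in $t,z$ with $\ord_E\pi=1$ and $\ord_E\tau=0$. The completion is $\C(\tau)((\pi))$, so $t^lz^i$ is the square of a monomial. Thus $l$ is even, and the claim follows from (\ref{eq:alpha}).
\qed

\begin{Proposition}
A split fibre of type $I_n$ has $n\le64$.
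\end{Proposition}

\emph{Proof:}
Assume $n\ge65$. By (\ref{eq:28}) and (\ref{eq:main}), we have $\mu\ge2$. If $\mu=2$, then $\kappa\ge22$, so the fibre at $z=\infty$ has type $I_k^*$ with $k\ge11$. In that case $\infty$ is a root of $f$, and hence of the quartic at every polar vertex. We treat the two cases of Lemma~\ref{Lem:values} in turn.

\textbf{1st case:} the quartic at $D_0$ has a double root.

Here $\frac12\le\alpha(D_0)\le1/\mu$. So $\mu=2$ and $D_E=D_0$. On the path from $D_E$ towards $\infty$, the function $\alpha$ does not decrease, by convexity. The function $\varphi_\Delta$ decreases, because $\ord_\infty\Delta>12$. So all vertices on this path are polar.

Let $D$ be the first Galois invariant vertex on it, and suppose $D\ne D_E$. At $D$, the slope of $\alpha$ towards $D_E$ is at most $0$, so $h_D$ has a multiple root in that direction. This direction is not Galois invariant, so there is a second finite multiple root. Together with $\infty$, this gives the quartic at least five roots, which is absurd.

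Hence $D_E$ is invariant, and after a translation $D_E=(0,r)$ with $r\in\frac12+\Z$. Its quartic is a square with a double root at $\infty$. By Lemma~\ref{Lem:axis}, the other double root is $0$. Lemma~\ref{Lem:split} now gives $\alpha(D_E)\in\Z$, contrary to $\alpha(D_E)=\frac12$.

\textbf{2nd case:} the quartic $h$ at $D_0=(0,r_0)$ has distinct roots.

Since the quartic at $D_E$ is a square, we have $D_E\ne D_0$, and the path of Lemma~\ref{Lem:descent} starts with slope $-1$. Write $D_E=(c,r)$, and suppose that $0\notin D_E$. Then $r_1=\val c<r$, and the path passes through $D_1=(0,r_1)$. Both $r_1=w_{D_E}(z)$ and $r$ lie in $\frac1\mu\Z$, the latter by (\ref{eq:eta}). So $r-r_1\ge1/\mu$, and $\alpha(D_1)\ge1/(2\mu)$ by Lemma~\ref{Lem:axis}. This gives
\[
\alpha(D_E)>\alpha(D_1)+\tfrac12(r-r_1)\ge1/\mu,
\]
a contradiction. Hence $D_E=(0,r)$, and every vertex of the path has centre $0$.

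The slope is $-1$ along the whole path. Otherwise, let $D$ be the first vertex at which it changes to $-\frac12$. Then $h_D$ has a triple root towards $D_0$ and no root towards $D_E$. So it has exactly one root outside $\{0,\infty\}$. By Lemma~\ref{Lem:axis} we get $\alpha(D)\in\frac12\Z$, whereas $0<\alpha(D)<\frac12$.

The quartic at $D_E$ is a multiple of $1$ if $r>r_0$, and of $u^4$ if $r<r_0$. So Lemma~\ref{Lem:split} gives
\[
\alpha(D_0)=\alpha(D_E)-|r-r_0|\equiv\pm r_0\pmod\Z.
\]
Thus $\alpha(D_0)$ has denominator $\nu\le4$. Since $0<\alpha(D_0)<1/\mu\le\frac12$, two possibilities remain.

Suppose that $\nu=4$, $\alpha(D_0)=\frac14$ and $\mu\le3$. The roots of $h$ form one orbit, so $\infty$ is not among them. Hence the fibre at $z=\infty$ is not additive, and $\ord_\infty\Delta\le24-8$ by Lemma~\ref{Lem:Tate}. So $\kappa\le16$, and (\ref{eq:main}) gives $n\le64$.

Suppose that $\nu=3$, $\alpha(D_0)=\frac13$ and $\mu=2$. The fibre at $z=\infty$ has type $I_k^*$, with $11\le k\le12$ by Lemma~\ref{Lem:Tate}. Proposition~\ref{Prop:ineq} gives $\delta(D_0)\le\frac83k$. At $D_0$, the form $\bar\Delta$ has multiplicity at least $k+6$ at $\infty$, and at least $2$ at the other three roots of $h$. The direction of $D_E$ is not a root of $h$, so there the multiplicity is at most $12-k$. By (\ref{eq:slope}) and convexity, $\delta$ has slope at most $12-k$ from $D_0$ to $D_E$. This path has length $\frac16$. Therefore
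\[
n=2\delta(D_E)\le\frac{16k}3+\frac{12-k}3=5k+4\le64.
\]
Both possibilities contradict $n\ge65$.
\qed

Together with Propositions~\ref{Prop:ex} and~\ref{Prop:max}, this completes the proof of Theorem~\ref{thm}.

\end{document}
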